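\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Generating Haar and Jacobi random matrices is as hard as matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the exponent of the arithmetic cost of generating the classical random matrix models. Any real-number algorithm that outputs a Haar-distributed $n\times n$ orthogonal or unitary matrix performs $\Omega(n^\omega)$ nonlinear operations on almost every run, where $\omega$ is the exponent of matrix multiplication. This holds even if the algorithm may branch, reject, and evaluate arbitrary smooth functions of one variable. We also find the exponent for random orthonormal frames and for random matrices with any prescribed eigenvalues or singular values. For corners of Haar matrices, and for Jacobi and Wishart matrices, we show that the worst-case exponent is again $\omega$. In particular, Haar matrices can be generated in $n^{2+o(1)}$ operations if and only if $\omega=2$.
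\end{abstract}

\section{Introduction}

Our subject is the following question about cost.

\vspace{.4cm}

\noindent\textbf{Generation Problem (GP).} Let $U_n$ be a Haar-distributed orthogonal matrix of size $n$, and let $M_r$ be its leading $r\times r$ block, $r\le n/2$. Scalar random numbers are available on demand.
\begin{itemize}
\item[1.] How many arithmetic operations does it take to produce the entries of $U_n$?
\item[2.] How many does it take to produce a random matrix with given eigenvalues or singular values?
\item[3.] Is there a shortcut to $M_r$, or to the Jacobi matrix $M_rM_r^T$, whose entries satisfy no equations?
\end{itemize}

\vspace{.4cm}

The matrices $U_n$ and $M_r$ drive the randomized rank-revealing factorization of Demmel, Dumitriu and Holtz \cite{DDH}. Its accuracy is governed by the smallest singular value of $M_r$, whose law Dumitriu \cite{D} found by way of the $\beta$-Jacobi ensembles. That law can be simulated with no dense matrix at all, because the Jacobi spectrum has a bidiagonal model with $O(r)$ entries \cite{ES}. The \textbf{GP} asks whether the matrices themselves have cheap models too. Since we choose the random parameters, one may hope for a parametrization that can be evaluated in about as many operations as there are entries.

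We show that any such parametrization contains a matrix multiplication algorithm of the same cost. For Question 1 the reduction is especially clean:
\begin{quote}
\emph{A generator of $U_n$ with $s$ nonlinear steps yields a bilinear algorithm that multiplies matrices of size $\lfloor n/3\rfloor$ with $s$ multiplications. Hence $s\ge\lfloor n/3\rfloor^\omega$.}
\end{quote}
For Question 2, the cost is that of an $n\times k$ by $k\times n$ product. Here $k$ is the rank when singular values are prescribed, and $n$ minus the largest multiplicity when eigenvalues are prescribed. For Question 3, the worst-case cost is at least $\frac13\lfloor r/3\rfloor^\omega$. These results are Theorems \ref{main1} and \ref{main2}; Corollary \ref{exponents} shows that the exponents are attained.

\subsection{Random matrix generators and matrix multiplication: previous work}

The standard generator of $U_n$ is Stewart's \cite{St}; see also Mezzadri \cite{M}. It produces Householder reflectors in $O(n^2)$ operations and multiplies them out in $O(n^3)$. A fast QR factorization of a Gaussian matrix brings this down to $n^{\omega+o(1)}$ \cite{DDH}. A recent preprint \cite{O} gives $\omega\le 9/4$.

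Cheaper methods deliver something other than the dense matrix with the right law. Tridiagonal and bidiagonal models \cite{DE,ES} and the algorithm of Fasi and Robol \cite{FR} give only the spectrum. Lu \cite{L} simulates products of $U_n$ with vectors. Fasi and Higham \cite{FH} build test matrices with prescribed singular values in quadratic time by giving up Haar-distributed singular vectors. Our results say that some such concession is necessary unless $\omega=2$.

Many problems \emph{with an input} are known to be as hard as matrix multiplication. They include the determinant (Baur and Strassen \cite{BS}) and the computation of kernels and orthogonal bases (B\"urgisser, Karpinski and Lickteig \cite{BKL}); see \cite[Chapter 16]{BCS}. These works are the closest to ours, and from them and from Strassen \cite{S} we take the idea of reading a bilinear algorithm off a Taylor expansion. Lower bounds that depend only on the image or the output law of a computation were pursued, for other problems and models, by Raz \cite{R} and Viola \cite{V}.

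\begin{remark}
A generator has no input into which two factors could be fed, so reductions between problems with inputs do not apply directly. Generating a solved instance can be very cheap: a dense linear system together with its solution costs $O(n^2)$ operations, since one may draw $A$ and $x$ and set $b=Ax$. Our bounds come instead from the curvature of the set on which the output lives.
\end{remark}

Our results concern real arithmetic. They are not lower bounds on bit complexity, and they do not decide whether $\omega>2$.

Section \ref{defs} sets up the model and the algebraic tools. Section \ref{lower} proves two general principles and applies them, first to laws carried by a manifold and then to laws with a density. Section \ref{accuracy} shows that the reduction survives small errors in orthogonality. We work with real matrices, and treat complex ones in Remark \ref{complex}.

\section{Generators and tensor rank}\label{defs}

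\begin{definition}
A \emph{program of cost $s$} with input $\xi\in\R^m$ computes \emph{gates}
\[
g_i=\varphi_i(t_i),\qquad i=1,\dots,s .
\]
Here $t_i$ is an affine function of $\xi,g_1,\dots,g_{i-1}$, and $\varphi_i$ is a $C^\infty$ function on an open interval. The output $F(\xi)$ is a vector of affine functions of $\xi,g_1,\dots,g_s$. The \emph{domain} is the open set of inputs for which every gate is defined.
\end{definition}

Affine operations, with arbitrary real coefficients, are free. Since $4uv=(u+v)^2-(u-v)^2$, a multiplication costs two gates and a division three. A lower bound $s$ on the cost is thus a lower bound $s/3$ on the usual operation count.

\begin{definition}
A \emph{generator} is a countable family of programs $F_j$, together with a random index $J$ and a random point $\xi$ in the domain of $F_J$, such that $\xi$ has a Lebesgue density conditionally on each value of $J$. Its output is $F_J(\xi)$, and the cost of the run is the cost of $F_J$.
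\end{definition}

This covers real-number algorithms that halt almost surely and whose random numbers are, given the past, either integer-valued or absolutely continuous. Take $J$ to record the integer draws and the outcomes of all tests. Rejection sampling, pivoting and the floor function are therefore allowed, and no charge is made for tests or random numbers.

Let $A,B,C$ be variable matrices of sizes $a\times b$, $b\times c$, $c\times a$. The \emph{rank} $R(a,b,c)$ is the least number of terms in an identity
\[
\tr(ABC)=\sum_i\alpha_i(A)\,\beta_i(B)\,\gamma_i(C)
\]
with real linear forms $\alpha_i,\beta_i,\gamma_i$. Equivalently, it is the least number of products $\alpha_i(A)\beta_i(B)$ whose span contains all entries of $AB$. The \emph{border rank} $\underline R(a,b,c)$ is the least $t$ such that $\tr(ABC)$ is a limit of such sums with $t$ terms. The rank is monotone in each argument, and
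\begin{eqnarray}
R(aa',bb',cc') &\le& a'b'c'\,R(a,b,c), \label{block}\\
R(p,p,p)\ \ge\ \underline R(p,p,p) &\ge& p^\omega . \label{bini}
\end{eqnarray}
The first inequality is block multiplication; the second is due to Bini \cite{B}. See \cite[Chapter 15]{BCS}, where it is also shown that $\omega$ is the same over $\R$ and $\mathbb C$.

The link between programs and rank is the following notion.

\begin{definition}
A \emph{square ideal of size $s$} is an ideal $\I=(u_1^2,\dots,u_s^2)$ in a ring of real formal power series, where the $u_i$ are linear forms.
\end{definition}

Each homogeneous part of an element of $\I$ lies in $\I$. The quadratic forms in $\I$ are the linear combinations of the $u_i^2$, and the cubic forms are the sums $\sum_i u_i^2\ell_i$ with $\ell_i$ linear. A linear substitution carries $\I$ into another square ideal of size $s$.

\begin{lemma}\label{taylor}
Let $\xi_0$ be in the domain of a program of cost $s$. There is a square ideal $\I$ of size $s$ modulo which the Taylor series at $\xi_0$ of every output coordinate is affine. The same is true of $\psi(t_i)$ for every $i$ and every smooth function $\psi$.
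\end{lemma}

\begin{proof}
Let $a_i$ and $u_i$ be the constant and linear parts of $t_i$ at $\xi_0$, and let $\I=(u_1^2,\dots,u_s^2)$. Suppose that $g_1,\dots,g_{i-1}$ are affine modulo $\I$. Then $t_i\equiv a_i+u_i$, so $(t_i-a_i)^2\in\I$ and
\[
\psi(t_i)\equiv\psi(a_i)+\psi'(a_i)u_i \pmod{\I}.
\]
Taking $\psi=\varphi_i$ continues the induction.
\end{proof}

\begin{lemma}\label{extract}
\begin{itemize}
\item[(a)] If all entries of $AB$ lie in one square ideal of size $s$, then $R(a,b,c)\le s$.
\item[(b)] If $\tr(ABC)$ lies in a square ideal of size $s$, then $R(a,b,c)\le3s$.
\item[(c)] If $\tr(ABC)$ is a limit of cubic forms $\sum_{i=1}^su_i^2\ell_i$, then $\underline R(a,b,c)\le 3s$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u=\alpha(A)+\beta(B)$, the bilinear part of $u^2$ is $2\alpha\beta$. This gives (a). If $u=\alpha+\beta+\gamma$ and $\ell=\alpha'+\beta'+\gamma'$ are split according to $A,B,C$, the trilinear part of $u^2\ell$ is $2(\alpha\beta\gamma'+\alpha\beta'\gamma+\alpha'\beta\gamma)$. This gives (b), and (c) follows because taking the trilinear part is continuous.
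\end{proof}

\section{Lower bounds}\label{lower}

\subsection{Two general principles}\label{general}

Let $\M$ be a smooth embedded submanifold of a Euclidean space. At a point $P\in\M$, let $T$ be the tangent space and $T'$ any linear complement. Near $P$ the manifold is a graph,
\begin{equation}\label{graph}
\M=\{P+X+N(X):X\in T\},\qquad N(X)=N_2(X)+N_3(X)+\cdots\in T',
\end{equation}
where $N_j$ is the Taylor term of degree $j$. The term $N_2$ is essentially the second fundamental form. The map $N$ depends only on the geometry of $\M$, yet every generator constrains it.

\begin{proposition}\label{manifold}
Let $F$ be a program of cost $s$, and let $\xi$ have a density on its domain. Suppose that the law of $F(\xi)$ is not singular with respect to the volume measure of $\M$. Then there is a point $P\in\M$ at which, for any choice of $T'$, the Taylor series of all coordinates of $N$ lie in one square ideal of size $s$.
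\end{proposition}

\begin{proof}
Cover $\M$ by countably many open sets $W$, each with a submersion $\Phi$ whose zero set is $\M\cap W$ and a smooth retraction $\rho:W\to\M\cap W$.

For a smooth function $f$, the set $\{f=0,\ \nabla f\ne0\}$ is a hypersurface and hence Lebesgue-null. Apply this to the coordinates of each $\Phi\circ F$ and to all their partial derivatives. After removing a null set from $F^{-1}(\M)$ we are left with a set $E$ at whose points $\Phi\circ F$ vanishes to infinite order. In particular, at points of $E$ the range of $DF$ is tangent to $\M$.

If this range were never the full tangent space, every point of $E$ would be a critical point of some $\rho\circ F$. By Sard's theorem $F(E)$ would have volume zero in $\M$, and the law of $F(\xi)$ would be singular. So there is $\xi_0\in E$ such that $DF(\xi_0)$ maps onto the tangent space $T$ at $P=F(\xi_0)$.

Let $\sigma:T\to\R^m$ be a linear right inverse of $DF(\xi_0)$. By Lemma \ref{taylor}, as formal series in $X\in T$,
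\[
F(\xi_0+\sigma X)=P+X+V(X)+V'(X),
\]
where $V$ takes values in $T$, $V'$ takes values in $T'$, and all their coordinates lie in a square ideal $\I$ of size $s$. The left side lies on $\M$ to infinite order, so $V'=N(X+V)$. Reducing modulo $\I$ gives $N(X)\equiv0$.
\end{proof}

Proposition \ref{manifold} says nothing when the output has a density in the ambient space. There the information lies in the boundary of the support, and to use it we must charge for tests and restrict the gates.

\begin{definition}\label{bounded}
A \emph{bounded generator of cost $s$} is a finite computation tree, with free affine operations, in which every path has at most $s$ steps of the following kinds:
\begin{itemize}
\item a gate $\varphi$ that is analytic on an open interval and definable in the structure $\R_{\mathrm{an},\exp}$;
\item a branch on whether a computed value is negative, zero or positive;
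\item an independent random draw, which either takes finitely many values, or has a density that is positive on an open interval and zero elsewhere.
\end{itemize}
\end{definition}

The permitted gates include powers, reciprocals, $\exp$, $\log$, and $\sin$ and $\cos$ on bounded intervals. The structure $\R_{\mathrm{an},\exp}$ is o-minimal \cite{DM}, and we use the following standard consequences \cite{vdD}.
\begin{itemize}
\item[(O1)] A definable set has finitely many connected components, each definable. It either has an interior point or is nowhere dense.
\item[(O2)] One can choose a point definably from each member of a definable family of nonempty sets.
\item[(O3)] A definable function of $\eta>0$ has a limit in $[-\infty,\infty]$ as $\eta\to0$.
\item[(O4)] Let $O$ be a ball. Given a finite definable partition of $O\times(0,1)$ and finitely many definable functions on it, there are a ball $O'\subset O$ and $\eta_0>0$ such that $O'\times(0,\eta_0)$ lies in one part and the functions are $C^4$ on it.
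\end{itemize}
The last statement is a case of $C^4$ cell decomposition.

\begin{proposition}\label{support}
Let $\K$ be the support of the output of a bounded generator of cost $s$, and let $d(Y)=\dist(Y,\K)^2$. If $d$ is smooth near $Y_0$, then its cubic Taylor term at $Y_0$ is a limit of forms $\sum_{i=1}^su_i^2\ell_i$ with $u_i,\ell_i$ linear.
\end{proposition}

\begin{proof}
\emph{Step 1: the support.} Fix a path of the tree that is taken with positive probability, and regard its continuous draws as inputs. Encode each strict test on the path, and the range of each continuous draw, by a gate equal to the identity on the appropriate interval. This gives a program $F$ of cost at most $s$. On each connected component $\Omega$ of its domain, the equality tests of the path either all hold identically or hold together only on a null set, by analyticity. Keep the components of the first kind. Each nonempty open subset of such a component has positive probability. Hence $\K$ is the closure of a finite union of sets $F(\Omega)$.

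Thus $d$ is the minimum of finitely many continuous functions $\dist(Y,F(\Omega))^2$. Every ball near $Y_0$ therefore contains a smaller ball $O$ on which $d$ equals one of them. The cubic term of $d$ is continuous in the base point, so it is enough to prove the conclusion at one point of each such $O$.

\emph{Step 2: a barrier.} Let $b_i(t)$ be the sum of the reciprocals of the distances from $t$ to the finite endpoints of the interval of gate $i$, and put
\[
\mathcal B(\xi)=|\xi|^2+\sum_i b_i(t_i(\xi)).
\]
The sublevel sets of $\mathcal B$ in $\Omega$ are compact. Indeed, along a convergent sequence of inputs on which $\mathcal B$ is bounded, the arguments $t_1,t_2,\dots$ converge in turn to interior points of their intervals. Define
\[
\Psi_\eta(Y,\xi)=\|Y-F(\xi)\|^2+\eta\,\mathcal B(\xi),\qquad
d_\eta(Y)=\min_{\xi\in\Omega}\Psi_\eta(Y,\xi).
\]
The minimum is attained, and $d_\eta\to d$ pointwise on $O$ as $\eta\to0$. By (O2), choose a minimizer $\xi_\eta(Y)$ definably. By (O4), after shrinking $O$, both $d_\eta$ and $\xi_\eta$ are $C^4$ on $O$ for all small $\eta$.

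\emph{Step 3: the cubic term of $d_\eta$.} Fix $\eta$ and $Y\in O$, and write $\xi_\eta(Y+X)=\xi_0+\sigma X+O(|X|^2)$ with $\sigma$ linear. The gradient of $\Psi_\eta$ in $\xi$ vanishes at the minimizer, so an error $O(|X|^2)$ in $\xi$ changes the value by only $O(|X|^4)$:
\[
d_\eta(Y+X)=\Psi_\eta(Y+X,\ \xi_0+\sigma X)+O(|X|^4).
\]
(This is the ``$2n+1$ rule'' of perturbation theory.) By Lemma \ref{taylor}, $F(\xi_0+\sigma X)$ and all the $b_i(t_i(\xi_0+\sigma X))$ are affine modulo a single square ideal $\I$ of size $s$. So $\Psi_\eta(Y+X,\xi_0+\sigma X)$ is congruent to a polynomial of degree at most two, and its cubic term lies in $\I$.

\emph{Step 4: removing the barrier.} We claim that after shrinking $O$, all derivatives of $d_\eta$ of order at most three converge pointwise to those of $d$. Let $f_\eta$ be $d_\eta-d$, or a derivative of it of order at most two already known to tend to zero on $O$. By (O3), the partial derivative $\partial_jf_\eta$ has a definable pointwise limit.

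Suppose this limit is nonzero on a set with interior. By (O1) and Baire's theorem we may assume, changing sign if needed, that it exceeds some $c>0$ on a ball. By (O4), $\partial_jf_\eta>c$ on a smaller ball for all small $\eta$. Integrating along a fixed segment contradicts $f_\eta\to0$. So by (O1) the limit vanishes on some ball in $O$. Finitely many repetitions prove the claim, and Step 3 finishes the proof.
\end{proof}

\subsection{Case 1: laws carried by a manifold}\label{case1}

We now compute $N_2$ or $N_3$ for four manifolds and find a matrix product in each. Below, $\I$ is a square ideal of size $s$ containing the coordinates of $N$. The first three manifolds are orbits of groups of linear isometries, so it suffices to work at one convenient point. For these we take $T'=T^\perp$.

\medskip
\noindent\textbf{(i) Orthonormal frames.} Let $\M=\{Q\in\R^{n\times r}:Q^TQ=I\}$, with $3\le r\le n$. Take
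\[
P=\begin{pmatrix}I\\0\end{pmatrix},\qquad X=\begin{pmatrix}K\\Z\end{pmatrix},\qquad N=\begin{pmatrix}S\\0\end{pmatrix},
\]
where $K$ is skew-symmetric, $Z$ is arbitrary and $S$ is symmetric. The terms of degree two in $Q^TQ=I$ give
\begin{equation}\label{second}
2S_2=K^2-Z^TZ .
\end{equation}
Put $Z=0$ and, with blocks of size $p=\lfloor r/3\rfloor$ and padding by zeros,
\begin{equation}\label{skew}
K=\begin{pmatrix}0&A&0\\-A^T&0&B\\0&-B^T&0\end{pmatrix}.
\end{equation}
The $(1,3)$ block of $K^2$ is $AB$, so $R(p,p,p)\le s$ by Lemma \ref{extract}(a). We use this when $r\ge n/2$. When $r<n/2$, put $K=0$ and $Z=(A^T\ \ B)$, padded if $r$ is odd. Then $AB$ is a block of $Z^TZ$, and $R(\lfloor r/2\rfloor,n-r,\lfloor r/2\rfloor)\le s$.

\medskip
\noindent\textbf{(ii) Prescribed eigenvalues.} Let $\M=\{U\Lambda U^T:U\in O(n)\}$, with $\Lambda$ diagonal and not scalar, and take $P=\Lambda$. Partition the indices into blocks of equal eigenvalues. Then $T$ consists of the symmetric matrices with zero diagonal blocks, and $T'$ of the block diagonal ones. Let $m$ be the largest multiplicity and $k=n-m$.

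Suppose first that $m\ge n/4$. After a shift, $\Lambda=\diag(0,\Lambda')$ with $\Lambda'$ invertible of size $k$. All matrices in $\M$ have rank $k$, so near $P$ the Schur complement of the lower block vanishes. Therefore the upper block of $N_2$ is $Z\Lambda'^{-1}Z^T$, where $Z$ is the upper right $m\times k$ block of $X$. Let $Z$ consist of $A\Lambda'$ stacked on $B^T$. Then $AB$ is a block of $N_2$, and
\[
R(\lfloor m/2\rfloor,k,\lfloor m/2\rfloor)\le s .
\]

Suppose next that $m<n/4$. Collect whole blocks into a group until it has at least $n/8$ indices, do so a second time, and let the remaining blocks form a third group. Each of the three groups has at least $p=\lceil n/8\rceil$ indices. The terms of degree three in $\tr(\Lambda+X+N)^3=\tr\Lambda^3$ are
\[
3\tr(\Lambda^2N_3)+6\tr(\Lambda XN_2)+\tr X^3=0 .
\]
The middle term vanishes because $N_2\Lambda$ is block diagonal. Hence $\tr X^3\in\I$. On $p$ indices from each group, take
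\begin{equation}\label{sym}
X=\begin{pmatrix}0&A&C^T\\A^T&0&B\\C&B^T&0\end{pmatrix}.
\end{equation}
Then $\tr X^3=6\tr(ABC)$, and $R(p,p,p)\le3s$ by Lemma \ref{extract}(b).

\medskip
\noindent\textbf{(iii) Prescribed singular values.} Let $\M=\{U\Sigma V^T:U,V\in O(n)\}$, with $\Sigma=\diag(\sigma_i)$ nonnegative of rank $k\ge1$, and take $P=\Sigma$. Partition the indices into blocks of equal singular values. The tangent vectors are $K\Sigma+\Sigma K'$ with $K,K'$ skew-symmetric. Their off-diagonal blocks are arbitrary, and the diagonal block belonging to a value $\sigma$ is $\sigma$ times a skew-symmetric matrix. Thus $N$ is block diagonal.

If the value $0$ has multiplicity $m\ge n/4$, write $\Sigma=\diag(0,\Sigma')$. As in (ii), the upper block of $N_2$ is $X_{12}\Sigma'^{-1}X_{21}$, and $R(m,k,m)\le s$.

If a value $\sigma>0$ has multiplicity $m\ge n/4$, take $X$ skew-symmetric and supported in that block. Since $\M$ contains the matrices obtained by replacing the block by $\sigma$ times an orthogonal matrix, \eqref{second} gives $N_2=X^2/(2\sigma)$. Hence $R(p,p,p)\le s$ with $p=\lfloor m/3\rfloor$.

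Otherwise form three groups $G_1,G_2,G_3$ as in (ii), numbered so that $\sigma_i>0$ on $G_2$. Let $X$ be supported on $(G_1\times G_2)\cup(G_2\times G_3)\cup(G_1\times G_3)$. The function $Y\mapsto\tr(Y^TY)^2$ is constant on $\M$. At $Y=\Sigma+E$ its linear term is $4\tr(\Sigma^3E)$ and its cubic term is $4\tr(\Sigma EE^TE)$. Its quadratic term pairs $E_{ij}$ only with $E_{ij}$ and $E_{ji}$, so it has no cross term between $X$ and $N$. Consequently
\[
-\tr(\Sigma^3N_3)=\tr(\Sigma XX^TX)=\sum_{j\in G_1,\ i\in G_2,\ l\in G_3}(\sigma_iX_{ji})\,X_{il}\,X_{jl}.
\]
After rescaling variables this is $\tr(ABC)$. So $R(p,p,p)\le 3s$ with $p=\lceil n/8\rceil$.

\medskip
\noindent\textbf{(iv) A matrix together with its spectrum.} Let $\M$ consist of the pairs $(Y,\lambda(Y))$, where $Y$ is symmetric of size $n$ with simple eigenvalues, listed increasingly in $\lambda(Y)$. Let $T'$ be the space of eigenvalue coordinates. By an orthogonal conjugation, any base point may be assumed to have $Y=\Lambda$ diagonal. A perturbation $X$ with zero diagonal does not move the eigenvalues to first order, so $N(X)=\lambda(\Lambda+X)-\lambda(\Lambda)$. The terms of degree three in $\sum_i\lambda_i(Y)^3=\tr Y^3$ give
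\[
3\sum_i\Lambda_{ii}^2\,(N_3)_i=\tr X^3 .
\]
By \eqref{sym}, $R(p,p,p)\le3s$ with $p=\lfloor n/3\rfloor$.

\medskip
We can now answer the first two questions of the \textbf{GP}.

\begin{theorem}\label{main1}
There is an absolute constant $c>0$ with the following property. Let $n\ge24$, and let the law $\mu$ and the number $s_0$ be given by a row of this table.
\begin{center}
\begin{tabular}{l|l}
$\mu$ is the law of & $s_0$\\ \hline
a Haar matrix $U_n$ & $R(p,p,p)$, \ $p=\lfloor n/3\rfloor$\\
the first $r\ge3$ columns of $U_n$ & $c\,R(r,n,r)$\\
$U_n\Lambda U_n^T$, with largest multiplicity $n-k<n$ & $c\,R(n,k,n)$\\
$U_n\Sigma V_n^T$, with $\operatorname{rank}\Sigma=k\ge1$ & $c\,R(n,k,n)$\\
$(Y,\lambda(Y))$, with $Y$ symmetric and having a density & $c\,R(n,n,n)$
\end{tabular}
\end{center}
Here $V_n$ is an independent copy of $U_n$. If the output of a generator is within total variation distance $\delta$ of $\mu$, then the cost of a run is at least $s_0$ with probability at least $1-\delta$. In particular, an exact generator of $U_n$ has cost at least $\lfloor n/3\rfloor^\omega$ almost surely.

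The same holds with $\mu$ replaced by any law absolutely continuous with respect to it.
\end{theorem}

\begin{proof}
In each row, $\mu$ is absolutely continuous with respect to the volume measure of one of the manifolds (i)--(iv). Suppose a program occurs in the generator with positive probability and its output law is not singular. By Proposition \ref{manifold}, the computations above and \eqref{block}, its cost is at least $s_0$. There are only countably many programs, so the outputs of all cheaper runs lie almost surely in a single $\mu$-null set. The generator hits this set with probability at most $\delta$.
\end{proof}

The last row applies to Gaussian, Wishart and Jacobi matrices. A Gaussian symmetric matrix takes $O(n^2)$ operations to generate, and a tridiagonal matrix with the same spectral law takes $O(n)$ \cite{DE}. Generating the dense matrix \emph{with} its eigenvalues takes $\Omega(n^\omega)$, in whichever order the two are produced.

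\subsection{Case 2: laws with a density}\label{case2}

Every $r\times r$ matrix of operator norm at most one is a corner of an orthogonal matrix of size $2r$. So for $r\le n/2$, the supports of $M_r$, of the Jacobi matrix $M_rM_r^T$, and of a nonsingular $r\times r$ Wishart matrix are, respectively,
\[
\K_1=\{M:\|M\|_{\mathrm{op}}\le1\},\qquad
\K_2=\{Y:0\preceq Y\preceq I\},\qquad
\K_3=\{Y:Y\succeq0\}.
\]
Let $d_1,d_2,d_3$ be the squared Frobenius distances to these sets. One computation will serve for all three.

Put $p=\lfloor r/3\rfloor$ and $Y_0=\frac12\diag(I_{r-p},-I_p)$. For symmetric $Y$ near $Y_0$,
\[
d_1(I-Y)=d_2(Y)=d_3(Y)=\sum_{\lambda_i(Y)<0}\lambda_i(Y)^2=\frac1{2\pi i}\oint z^2\tr(z-Y)^{-1}\,dz,
\]
where the contour is a small circle around $-1/2$. Thus $d_2$ and $d_3$ are smooth near $Y_0$. The function $d_1(M)=\sum_i(\sigma_i(M)-1)_+^2$ is smooth near $I-Y_0$ in the space of all matrices, because it is the trace of a function of $M^TM$ that is analytic near the spectrum $\{1/4,9/4\}$.

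Now take
\[
Y=Y_0+\begin{pmatrix}S&E\\E^T&0\end{pmatrix}
\]
and expand the resolvent, writing $\rho_\pm=(z\mp\frac12)^{-1}$. The cubic term of $\tr(z-Y)^{-1}$ is
\[
\rho_+^4\tr S^3+(2\rho_+^3\rho_-+\rho_+^2\rho_-^2)\tr(E^TSE).
\]
The first summand has no pole inside the contour. The coefficient in the second is $-\frac{d}{dz}(\rho_+^2\rho_-)$. After integration by parts it contributes the residue of $2z\rho_+^2\rho_-$ at $-1/2$, which is $-1$. So the cubic term of the squared distance is $-\tr(E^TSE)$. With blocks of size $p$ and padding by zeros, let
\[
S=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad E=\begin{pmatrix}A^T\\C\end{pmatrix}.
\]
The cubic term becomes $-2\tr(ABC)$. Proposition \ref{support}, Lemma \ref{extract}(c) and \eqref{bini} now give the answer to Question 3.

\begin{theorem}\label{main2}
Let $r\ge3$ and $p=\lfloor r/3\rfloor$. A bounded generator whose output has support $\K_1$, $\K_2$ or $\K_3$ has cost
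\[
s\ \ge\ \tfrac13\,\underline R(p,p,p)\ \ge\ \tfrac13\,p^\omega .
\]
This applies to $M_r$ and $M_rM_r^T$ for every $n\ge2r$, and to every nonsingular $r\times r$ Wishart matrix.
\end{theorem}

Unlike Theorem \ref{main1}, this bounds the longest run. We have no corresponding bound on the expected cost for these three laws.

\begin{remark}\label{complex}
Both theorems hold for unitary matrices and the associated complex ensembles, with real and imaginary parts as outputs. All base points above are real. When $N$ or $d_i$ is restricted to real perturbations, it coincides with the function computed above, and such a restriction is a linear substitution.
\end{remark}

\subsection{The exponents are attained}

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. It is the same whether defined by rank or by total operation count \cite{LR}.

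The upper bounds are standard. If $G$ is an $n\times k$ Gaussian matrix and $G^TG=H^TH$ is the Cholesky factorization, then $Q=GH^{-1}$ has the law of the first $k$ columns of $U_n$. This takes two rectangular products, together with a Cholesky factorization and a triangular inversion, which cost $k^{\omega+o(1)}$ by block recursion. The matrices in (ii) and (iii) have the forms $\lambda I+QDQ^T$ and $Q_1DQ_2^T$ with $D$ diagonal of size $k$, and need one more product. No tests are used. Combining this with the two theorems, we obtain the following.

\begin{corollary}\label{exponents}
Fix $0<a\le1$ and let $k=\lceil n^a\rceil$. The least number of operations needed for exact generation is
\begin{itemize}
\item $n^{\omega+o(1)}$ for $U_n$;
\item $n^{\omega(a,1,a)+o(1)}$ for the first $k$ columns of $U_n$;
\item $n^{\omega(1,a,1)+o(1)}$ for $U_n\Lambda U_n^T$ with largest multiplicity $n-k$, and for $U_n\Sigma V_n^T$ of rank $k$ (for $U_n\Lambda U_n^T$ with $a=1$, take $k=n-1$).
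\end{itemize}
Among bounded generators, it is $r^{\omega+o(1)}$ for $M_r$, for $M_rM_r^T$, and for the $r\times r$ Wishart matrix with $n$ degrees of freedom, when $2r\le n=O(r)$.
\end{corollary}

\section{Finite accuracy}\label{accuracy}

An iterative method stopped after finitely many steps returns a matrix that is only nearly orthogonal. Such a method still multiplies matrices, approximately, provided its output responds to its inputs in every tangent direction. All matrix norms in this section are Frobenius norms.

\begin{theorem}\label{stable}
Let $F$ be a program of cost $s$ with $n\times n$ output, let $p=\lfloor n/3\rfloor\ge1$, and let $L\ge1$ and $\varepsilon>0$. Suppose that on the ball of radius $1/L$ about $\xi_0$ the program is defined and
\[
\|F^TF-I\|\le\varepsilon,\qquad \|D^jF\|\le L\quad(0\le j\le3).
\]
Suppose also that $DF(\xi_0)$ has at least $n(n-1)/2$ singular values of size at least $1/L$. Then there is a bilinear map $\mathcal P$ on $p\times p$ matrices, computed with $s$ products $\alpha_i(A)\beta_i(B)$, such that
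\[
\|\mathcal P(A,B)-AB\|\le C_0L^4\varepsilon^{1/3}\,\|A\|\,\|B\|,
\]
where $C_0$ is an absolute constant.
\end{theorem}

\begin{proof}
We may assume that $L^4\varepsilon^{1/3}$ is below a small absolute constant, since otherwise $\mathcal P=0$ will do. Put $\delta=L^2\varepsilon^{1/3}$. The function $F^TF-I$ has third derivative $O(L^2)$. Central differences with step $\varepsilon^{1/3}\le1/L$ show that its first and second derivatives at $\xi_0$, along any unit vector, are $O(\delta)$.

Multiplying the output by a fixed orthogonal matrix is free, so we may assume that $F(\xi_0)=I+O(\varepsilon)$. Let $F_1,F_2$ be the linear and quadratic Taylor terms of $F$ at $\xi_0$. At an increment $v$,
\[
F_1+F_1^T=O(\delta|v|),\qquad F_2+F_2^T+F_1^TF_1=O(\delta|v|^2).
\]
There is a subspace of dimension $n(n-1)/2$ on which $\|F_1(v)\|\ge|v|/L$. By the first estimate, the skew-symmetric part of $F_1$ maps this subspace bijectively onto the skew-symmetric matrices, with an inverse $\sigma$ of norm at most $2L$. For skew-symmetric $K$ with $\|K\|\le2$ we then have $F_1(\sigma K)=K+O(L\delta)$, and the second estimate gives
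\[
F_2(\sigma K)+F_2(\sigma K)^T=K^2+O(L^2\delta).
\]
Take $K$ as in \eqref{skew}, and let $q(A,B)$ be the $(1,3)$ block of the left side. By Lemma \ref{taylor}, its entries are linear combinations of the same $s$ squares of linear forms. Its bilinear part
\[
\mathcal P(A,B)=\tfrac12\bigl(q(A,B)-q(A,-B)\bigr)
\]
therefore uses $s$ products. When $\|A\|=\|B\|=1$ we have $\|K\|=2$, so $\mathcal P(A,B)=AB+O(L^2\delta)$. The general case follows by scaling.
\end{proof}

The hypothesis on $DF(\xi_0)$ excludes generators that work with finitely many random bits. Whether those can be faster than matrix multiplication remains open.

\end{document}
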